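\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[textwidth=6in,textheight=9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cosmetic crossings and the Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cosmetic crossing conjecture, and its generalized form, for almost all knots of each genus in the
following sense: for all Seifert matrices $V$ outside a set of density zero, both conjectures hold for \emph{every}
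knot with Seifert matrix $V$. It suffices that $V$ be nonsingular, that the Conway polynomial be irreducible in
$\Z[z^2]$, and that no root of the Alexander polynomial be a product of two distinct roots. The last condition is
automatic in genus at most two. The proof uses a knot invariant extracted from the action of the meridian on the
class-three nilpotent quotient of the commutator subgroup. A full twist along a separating arc of a Seifert surface
changes this invariant by $\pm\pi(1-\pi)$, where $\pi$ is an algebraic number that the Galois action prevents from
being $0$ or $1$.
\end{abstract}
\maketitle

\section{Introduction}

Lin's cosmetic crossing conjecture \cite[Problem~1.58]{Kir} predicts that only a nugatory crossing change can
preserve a knot. We show that, in every genus, the conjecture usually follows from the Seifert matrix alone. We give
an explicit criterion (Theorem~\ref{thm:A}) and prove that almost every Seifert matrix satisfies it
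(Theorem~\ref{thm:B}). Both results come from a twisting formula for a knot invariant $\Theta$
(Theorem~\ref{thm:C}).

\subsection{Cosmetic crossing changes}
Let $K\subset S^3$ be an oriented knot, and let $D$ be a disk whose interior meets $K$ transversely in exactly two
points, with opposite signs. We call $c=\partial D$ a \emph{crossing circle}. Inserting $n$ full twists into the two
strands through $D$ gives a knot $K_n$. For $n\ne0$ this is a \emph{generalized crossing change}, and for $n=\pm1$
it is an ordinary one. It is \emph{nugatory} if $c$ bounds a disk in $S^3\setminus K$.

\begin{conjecture}\label{conj}
If $n\neq0$ and $K_n$ is isotopic to $K$, then the generalized crossing change is nugatory.
\end{conjecture}

The case $n=\pm1$ is Lin's conjecture. It has been established for the unknot \cite{ST}, two-bridge knots
\cite{Tor}, fibered knots \cite{Kal} and special alternating knots \cite{Bon1}. Extending work of Lidman and Moore
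\cite{LM}, Lee \cite{Lee} recently proved Conjecture~\ref{conj} for all knots whose branched double cover is an
L-space, a class that includes the alternating knots. Boninger \cite{Bon2} had found an Alexander polynomial
obstruction under the same L-space hypothesis.

The closest precedents for our work concern genus one. Balm, Friedl, Kalfagianni and Powell \cite{BFKP} obtained
obstructions from the Seifert matrix. Ito \cite{Ito} then used the $2$-loop polynomial to prove Lin's conjecture for
genus one knots with nontrivial Alexander polynomial. In genus one the crossing arc cannot separate the Seifert
surface. In higher genus it can, and the crossing change then leaves the Seifert matrix unchanged. Our main task is
to deal with these arcs.

We write $\nabla_K$ and $\Delta_K$ for the Conway and Alexander polynomials. A polynomial is \emph{non-resonant} if
its complex roots are simple and none of them is the product of two distinct roots.

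\begin{theorem}\label{thm:A}
Let $K$ be a knot of genus $g\ge1$ such that $\nabla_K$ has degree $2g$ and is irreducible in $\Z[z^2]$. If $g\ge3$,
suppose also that $\Delta_K$ is non-resonant. Then every generalized crossing change on $K$ that yields a knot
isotopic to $K$, as an oriented or as an unoriented knot, is nugatory.
\end{theorem}

For $g=1$ and $n=\pm1$ this is Ito's theorem. The condition on the degree is mild in practice: it fails for only
$2.8\%$ of the hyperbolic knots with at most fifteen crossings \cite{DFJ}. The hypotheses can be read off from a
nonsingular Seifert matrix. They are therefore unaffected by tying arbitrary knots into the bands of a Seifert
surface, and they require no knowledge of the Floer homology or the geometry of $K$.

Fix the standard symplectic $2g\times2g$ matrix $J$, and let $\mathcal V_g$ be the set of integral matrices $V$ with
$V-V^T=J$. These are the Seifert matrices of genus $g$ surfaces, written in symplectic bases.

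\begin{theorem}\label{thm:B}
Let $g\ge1$. Among the matrices $V\in\mathcal V_g$ whose entries have absolute value at most $B$, all but a
proportion $O_g(B^{-1/2}\log B)$ have the following property: every knot with Seifert matrix $V$ satisfies
Conjecture~\ref{conj}.
\end{theorem}

\begin{corollary}\label{cor:two}
Let $K$ be a knot of genus two with $\nabla_K=1+a_2z^2+a_4z^4$. If $a_2^2-4a_4$ is not a square, then $K$ satisfies
Conjecture~\ref{conj}. This applies whenever $a_4\neq0$ and the determinant of $K$ is prime.
\end{corollary}

\subsection{A twisting formula}
Call a knot $K$ of genus $g\geq1$ \emph{admissible} if $\nabla_K$ has degree $2g$ and $\Delta_K$ is non-resonant.
In Section~\ref{sec:inv} we attach to an admissible knot a function $\Theta_K$ from the set of roots of $\Delta_K$
to $\C$. It is an invariant of the unoriented knot.

Let $F$ be a genus $g$ Seifert surface for $K$. As recalled in Section~\ref{sec:nil}, the meridian acts on
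$H_1(F;\Q)$ by an automorphism $A$ whose eigenvalues are the roots of $\Delta_K$. Let $E_\lambda$ be the spectral
projection of $A$ at the root $\lambda$.

\begin{theorem}\label{thm:C}
Let $K$ be admissible. Suppose that $D$ meets $F$ in a single arc, which separates $F$ into subsurfaces $F'$ and
$F''$. Let $\Pi$ be the projection of $H_1(F;\Q)$ onto $H_1(F';\Q)$ along $H_1(F'';\Q)$, and put
$\pi_\lambda=\tr(\Pi E_\lambda)$. Then each $K_n$ is admissible, $\Delta_{K_n}=\Delta_K$, and
\[
\Theta_{K_n}(\lambda)-\Theta_K(\lambda)=\varepsilon\,n\,\pi_\lambda(1-\pi_\lambda)
\]
for every root $\lambda$, where the sign $\varepsilon=\pm1$ is independent of $n$ and $\lambda$.
\end{theorem}

When $\Delta_K$ is irreducible, this gives more than Conjecture~\ref{conj}: three explicit invariants suffice to
detect every non-nugatory crossing change.

\begin{theorem}\label{thm:D}
Let $K$ be admissible, with $\Delta_K$ irreducible over $\Q$. Then every non-nugatory generalized crossing change on
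$K$ changes the genus, the Alexander polynomial, or $\Theta$.
\end{theorem}

The invariant $\Theta$ is modeled on the coefficients of the Poincar\'e--Birkhoff normal form of a map near a fixed
point. The nilpotent action from which it is extracted is the one used by Garoufalidis and Levine \cite{GL} to define
Johnson homomorphisms of homology cylinders. Goda and Sakasai \cite{GS} studied the homology cylinders that arise from
knots with nonsingular Seifert matrices. Lemma~\ref{lem:hn} is close in spirit to the work of Kuno and Massuyeau
\cite{KM} on generalized Dehn twists. Floer theory enters only once: when $\nabla_K$ is irreducible but $\Delta_K$
is not, we apply Lee's monotonicity theorem in all cyclic branched covers.

We do not prove Conjecture~\ref{conj} in full. Our argument leaves open the knots with $\deg\nabla_K<2g$, those with
reducible Conway polynomial, and the resonant ones. In particular, Theorem~\ref{thm:A} does not contain the results
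of \cite{Lee}.

Section~\ref{sec:back} contains background. In Section~\ref{sec:sep} we show that the arc of a cosmetic crossing
change must separate. In Section~\ref{sec:inv} we define $\Theta$ and prove Theorem~\ref{thm:C}. The remaining
results are deduced in Section~\ref{sec:app}.

\section{Background}\label{sec:back}

\subsection{Conway polynomials}
Write $\nabla_K(z)=C_K(z^2)$, so that $C_K\in\Z[u]$ and $C_K(0)=1$. If $V$ is a Seifert matrix of size $2g$, then
\begin{equation}\label{eq:conway}
\det(V-tV^T)=t^g\,C_K(t-2+t^{-1}),
\end{equation}
and the coefficient of $u^g$ in $C_K$ is $\det V$. Thus $\det V\ne0$ if and only if $\nabla_K$ has degree $2g$, and
in that case $K$ has genus $g$. We then normalize $\Delta_K$ to be the polynomial~\eqref{eq:conway}. It has degree
$2g$, its roots are nonzero, and $\Delta_K(1)=1$. Since $C_K(-4)$ is odd, $-1$ is not a root either. The roots
therefore fall into pairs $\{\lambda,\lambda^{-1}\}$ with $\lambda\neq\lambda^{-1}$.

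\begin{lemma}\label{lem:roots}
Suppose that $C_K$ is irreducible of degree $g\geq1$.
\begin{enumerate}[label=(\alph*)]
\item The roots of $\Delta_K$ are simple, and the Galois group of $\Delta_K$ permutes the pairs
$\{\lambda,\lambda^{-1}\}$ transitively.
\item Either $\Delta_K$ is irreducible over $\Q$, or none of its roots is a root of unity.
\item If $g\le2$, then $\Delta_K$ is non-resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\{\lambda,\lambda^{-1}\}\mapsto\lambda-2+\lambda^{-1}$ is a Galois equivariant bijection onto the $g$
distinct roots of $C_K$. This gives~(a). A root of unity is Galois conjugate to its inverse, so (b) follows
from~(a).

For~(c), suppose that $\lambda_1\lambda_2=\lambda_3$ for roots with $\lambda_1\ne\lambda_2$. As $1$ is not a root,
$\lambda_1$ and $\lambda_2$ lie in different pairs, and $\lambda_3\notin\{\lambda_1,\lambda_2\}$. So $g=2$, and
after exchanging indices we have $\lambda_3=\lambda_1^{-1}$ and $\lambda_2=\lambda_1^{-2}$. An automorphism that
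exchanges the two pairs turns the last relation into $\lambda_1=\lambda_2^{\pm2}=\lambda_1^{\mp4}$. Hence
$\lambda_1$ is a root of unity of order $p\in\{3,5\}$. Then the $p$th cyclotomic polynomial divides $\Delta_K$, so
$p$ divides $\Delta_K(1)=1$. This is a contradiction.
\end{proof}

\subsection{Crossing arcs on Seifert surfaces}\label{sec:arcs}
The following lemma is \cite[Proposition~2.1 and Lemma~2.2]{BFKP}, where it is stated for $n=\pm1$ and isotopic
knots. We recall the argument, which applies without change.

\begin{lemma}\label{lem:gabai}
Suppose that the generalized crossing change from $K$ to $K_n$ is not nugatory and that both knots have genus $g$.
Then $K$ has a genus $g$ Seifert surface $F$ that is disjoint from $c$ and meets $D$ in a single arc $a$. The arc
$a$ is essential in $F$.
\end{lemma}

\begin{proof}
The exterior of $K\cup c$ is irreducible, since otherwise the unknot $c$ would lie in a ball disjoint from $K$. Let
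$F$ have least genus among the Seifert surfaces for $K$ that miss $c$. As in \cite[Section~2]{BFKP}, we may arrange
that $F\cap D$ is one arc. By Gabai's theorem \cite[Corollary~2.4]{Gab}, $F$ remains norm minimizing in all but at
most one Dehn filling of the boundary torus around $c$. The exteriors of $K$ and $K_n$ are two distinct fillings, so
$F$ has genus $g$. If $a$ cut a disk off $F$, then the boundary of a neighborhood of that disk would provide a disk
bounded by $c$ in $S^3\setminus K$.
\end{proof}

Now let $F$ be any Seifert surface that misses $c$ and meets $D$ in a single arc $a$. Thicken $F$ to a handlebody
$N$, obtained from $F\times[-1,1]$ by collapsing each interval $\{x\}\times[-1,1]$ with $x\in\partial F$. Let $R$ be
the closure of $S^3\setminus N$. Then $\partial R$ is the union of two copies of $F$, which meet along $K$. We
denote their inclusions by $i_\pm\colon F\to R$.

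The disk $a\times[-1,1]\subset N$ has boundary
\[
\gamma=i_+(a)\cup i_-(a),
\]
and $\gamma$ is isotopic to $c$ in $R$. Twisting $N$ along this disk $n$ times carries $F$ to a Seifert surface $F_n$
for $K_n$, whose thickening is again $N$. We identify $F_n$ with $F$ by the twist. The maps $i_\pm$ for $F_n$ then
become
\begin{equation}\label{eq:twist}
i_\pm^{(n)}=\tau^n\circ i_\pm\colon F\to R,
\end{equation}
where $\tau$ is a Dehn twist of $\partial R$ along $\gamma$.

Fix a basis of $H_1(F)$, and let $V$ be the Seifert matrix. Let $v$ be the column vector of intersection numbers of
$a$ with the basis elements. With a suitable convention for the sign of $n$, the Seifert matrix of $F_n$ is
\begin{equation}\label{eq:Vn}
V_n=V+n\,vv^T .
\end{equation}
Alexander duality identifies $H_1(R)$ with $H^1(F)$. Under this identification, $i_+$ and $i_-$ induce the maps $V$
and $V^T$ in some order, and $[c]=\pm v$. The arc $a$ separates $F$ if and only if $v=0$.

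\subsection{Nilpotent quotients}\label{sec:nil}
For a group $P$, let $P=P_1\supset P_2\supset\cdots$ be the lower central series. Let $\n(P)$ be the complexified
Mal'cev Lie algebra of $P/P_4$. This construction is functorial and comes with a map $\log\colon P\to\n(P)$. The
lower central series $\n^k$ of $\n(P)$ satisfies
\[
\n^k/\n^{k+1}=(P_k/P_{k+1})\otimes\C\quad(k\le3),\qquad \n^4=0 .
\]
If $P$ is free and $H=H_1(P;\C)$, then $\n(P)$ is a free nilpotent Lie algebra of class three. We then regard
$\n^2/\n^3$ as a subspace of $H^{\otimes2}$, and $\n^3$ as a subspace of $H^{\otimes3}$, by setting
$[x,y]=x\otimes y-y\otimes x$.

We use Stallings' theorem \cite[Theorem~7.3]{Sta} in the following form. If $P\to P'$ induces an isomorphism on
$H_1(\,\cdot\,;\Q)$ and $H_2(P';\Q)=0$, then it induces an isomorphism $\n(P)\to\n(P')$.

Let $G$ be the commutator subgroup of $\pi_1(S^3\setminus K)$. It is the fundamental group of the infinite cyclic
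cover $\widetilde E$ of the knot exterior. We base $F$ and $R$ at an endpoint of $a$.

\begin{lemma}\label{lem:stallings}
If $\det V\ne0$, then the maps $i_\pm\colon\pi_1F\to\pi_1R$ and the inclusion $\pi_1R\to G$ induce isomorphisms on
$H_1(\,\cdot\,;\Q)$ and on $\n$.
\end{lemma}

\begin{proof}
Alexander duality gives $H_2(R)=0$, so both maps $i_\pm$ are rational homology equivalences. The cover
$\widetilde E$ is a chain of copies of $R$ glued along copies of $F$ by these maps. By the Mayer--Vietoris sequence
and passage to the direct limit, $R\to\widetilde E$ is also a rational homology equivalence. In particular
$H_2(\pi_1R;\Q)=H_2(G;\Q)=0$, and Stallings' theorem applies.
\end{proof}

Label the two sides of $F$ so that the oriented meridian $\mu$ satisfies $\mu\,i_-(y)\,\mu^{-1}=i_+(y)$ for all
$y\in\pi_1F$. Suppose that $\det V\neq0$, and identify $\n(G)$ with $\n=\n(\pi_1F)$ by means of $i_-$. Conjugation
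by $\mu$ then becomes the automorphism
\[
h=i_-^{-1}\,i_+\colon\n\to\n .
\]
Let $A$ be the induced automorphism of $H=H_1(F;\C)$. It is defined over $\Q$, and its eigenvalues are the roots of
$\Delta_K$.

The longitude corresponds to the loop $\partial F$. This loop is a product of commutators
$\prod[\alpha_k,\beta_k]$ of free generators. Its logarithm therefore lies in $\n^2$, and its class
\[
\omega=\textstyle\sum_k[\alpha_k,\beta_k]\in\n^2/\n^3\subset H^{\otimes 2}
\]
is a nondegenerate antisymmetric tensor. The longitude commutes with $\mu$, so $(A\otimes A)\omega=\omega$.

Up to isomorphism, the triple $(\n,h,\omega)$ is determined by the knot group together with its meridian and
longitude. It is thus an invariant of the oriented knot, independent of $F$. Reversing the orientation of $K$
replaces it by $(\n,h^{-1},-\omega)$.

\subsection{Correction terms}
For an oriented rational homology sphere $Y$, let $S(Y)$ be the sum of the Ozsv\'ath--Szab\'o correction terms
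\cite{OS} over all spin$^c$ structures. We need the following combination of \cite[Theorem~1.6 and Lemma~2.2]{Lee}.

\begin{theorem}[Lee]\label{thm:lee}
Let $\kappa\subset Y$ be a knot with exterior $M$ and meridian $\mu$, whose homology class has order $o$. Let $\ell$
be a framing of $\kappa$ that has finite order in $H_1(M)$, oriented so that $\mu\cdot\ell=1$. Then for all $j\in\Z$,
\[
S\bigl(M(\mu-(j+1)\ell)\bigr)-S\bigl(M(\mu-j\ell)\bigr)\ \ge\ \frac{|H_1(Y)|\,(o^2-1)}{6\,o^2}.
\]
\end{theorem}

\section{The crossing arc separates}\label{sec:sep}

In this section $F$, $a$, $V$ and $v$ are as in Section~\ref{sec:arcs}. We assume that $\det V\ne0$ and that
$n\ne0$. By~\eqref{eq:Vn} and the formula for the determinant of a rank one perturbation,
\begin{equation}\label{eq:rankone}
\det(V_k-tV_k^T)=\det(V-tV^T)\,\bigl(1+k(1-t)\,q(t)\bigr)
\end{equation}
for all $k\in\Z$, where $q(t)=v^T(V-tV^T)^{-1}v$. If $K_n$ and $K$ have the same Conway polynomial, it follows
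from~\eqref{eq:conway} that $q=0$. All the knots $K_k$ then have the same Alexander polynomial.

The first case uses the kind of Seifert matrix argument found in \cite{BFKP,Bon2}.

\begin{proposition}\label{prop:irr}
If $\Delta_K$ is irreducible over $\Q$ and $\nabla_{K_n}=\nabla_K$, then $a$ separates $F$.
\end{proposition}

\begin{proof}
Put $T=V^{-1}V^T$. Expanding the identity $q=0$ at $t=0$ gives $v^TT^kV^{-1}v=0$ for all $k\ge0$. The characteristic
polynomial of $T$ is a constant multiple of $\Delta_K$, so it is irreducible. If $v$ were nonzero, the vectors
$T^kV^{-1}v$ would span $\Q^{2g}$, and they could not all be orthogonal to $v$. Hence $v=0$.
\end{proof}

If $\Delta_K$ has the form $f(t)f(t^{-1})$ up to a unit, the Alexander polynomial is not enough. Lee showed that the
arc of a cosmetic crossing change lifts to a null-homologous knot in the branched double cover
\cite[Theorem~1.7]{Lee}. We adapt his argument to the other cyclic covers.

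\begin{proposition}\label{prop:covers}
Suppose that no root of $\Delta_K$ is a root of unity, and that $K_n$ is isotopic to $K$ as an unoriented knot. Then
$a$ separates $F$.
\end{proposition}

\begin{proof}
Fix $m\ge2$, and let $Y_k$ be the $m$-fold cyclic branched cover of $K_k$. All $K_k$ have Alexander polynomial
$\Delta_K$, so Fox's formula \cite[Chapter~8]{BZ} shows that
\[
|H_1(Y_k)|=\prod_{\zeta^m=1}|\Delta_K(\zeta)|
\]
is finite and independent of $k$.

The circle $c$ has linking number zero with $K$. It therefore lifts to a link $c_1\cup\dots\cup c_m$ in $Y_0$. Let
$\mu_j$ be the meridian of $c_j$, and let $\ell_j$ be the lift of the Seifert framing of $c$. The manifold $Y_k$ is
the filling of the link exterior $X$ along the slopes $\mu_j+\delta k\,\ell_j$, where $\delta=\pm1$ is independent
of $j$ and $k$.

The meridians form a basis of $H_1(X;\Q)$. In this basis $\ell_j=\sum_iL_{ij}\mu_i$, where $L$ is the symmetric
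matrix of rational linking numbers. Comparing the indices of the subgroups generated by the filling slopes, we find
\[
|H_1(Y_k)|=|H_1(Y_0)|\cdot|\det(I+\delta kL)|\qquad(k\in\Z).
\]
So the polynomial $k\mapsto\det(I+\delta kL)$ is constant, and $L$ is nilpotent. As $L$ is real and symmetric,
$L=0$. Thus each $\ell_j$ has finite order in $H_1(X)$.

Now pass from $Y_0$ to $Y_n$ by performing the $m$ surgeries one at a time. Since $L=0$, each intermediate manifold
is a rational homology sphere, and Theorem~\ref{thm:lee} applies at each step with the framing $\ell_j$. Every step
changes $S$ weakly in the same direction, which is determined by the sign of $\delta n$. The first step changes it
strictly unless $c_1$ is null-homologous in $Y_0$. There is an orientation-preserving homeomorphism $Y_n\to Y_0$, so
$S(Y_n)=S(Y_0)$. We conclude that $[c_1]=0$ in $H_1(Y_0)$.

Let $\mathcal A=H_1(\widetilde E)$ be the Alexander module, and let $x\in\mathcal A$ be the class of a lift of $c$.
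Since $H_1(Y_0)=\mathcal A/(t^m-1)\mathcal A$, we have shown that $x\in(t^m-1)\mathcal A$ for every $m\geq2$.
Suppose that $x\neq0$, and choose a maximal ideal $\mathfrak m\subset\Z[t^{\pm1}]$ containing the annihilator of
$x$. By Krull's intersection theorem, $x$ has nonzero image in some quotient $\mathcal A/\mathfrak m^r\mathcal A$.
This quotient is finite, so $t^m$ acts trivially on it for some $m\geq 2$. This is a contradiction, and so $x=0$. By
Lemma~\ref{lem:stallings}, the class $[c]=\pm v$ vanishes in $H_1(R;\Q)$. Hence $v=0$.
\end{proof}

\section{The invariant $\Theta$}\label{sec:inv}

Throughout this section $K$ is admissible, and $F$ is a Seifert surface of minimal genus. We use the notation of
Section~\ref{sec:nil}.

\subsection{Definition and invariance}
Let $\lambda_1,\dots,\lambda_{2g}$ be the roots of $\Delta_K$, and define an involution $i\mapsto\bar\imath$ by
$\lambda_{\bar\imath}=\lambda_i^{-1}$. Choose a basis $e_i$ of $H$ with $Ae_i=\lambda_ie_i$. Since $\omega$ is
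invariant, nondegenerate and antisymmetric, it has the form
\begin{equation}\label{eq:omega}
\omega=\sum_{j=1}^{2g}w_j\,e_j\otimes e_{\bar\jmath},\qquad w_{\bar\jmath}=-w_j\ne0 .
\end{equation}

The eigenvalues of $h$ on $\n^2/\n^3$ are the products $\lambda_j\lambda_k$ with $j\ne k$. By non-resonance, each
$\lambda_i$ is therefore a simple eigenvalue of $h$ on $\n/\n^3$. It follows that $e_i$ has a lift
$\tilde e_i\in\n$, unique modulo $\n^3$, such that
\begin{equation}\label{eq:normal}
h(\tilde e_i)=\lambda_i\,(\tilde e_i+N_i)\qquad\text{with }N_i\in\n^3\subset H^{\otimes3}.
\end{equation}
For $i\ne j$, define
\begin{equation}\label{eq:nu}
\nu_K(\lambda_i,\lambda_j)=\frac1{w_j}\cdot
\bigl(\text{the coefficient of }e_i\otimes e_{\bar\jmath}\otimes e_j\text{ in }N_i\bigr).
\end{equation}

\begin{lemma}\label{lem:welldefined}
The function $\nu_K$ is an invariant of the oriented knot $K$. If $rK$ is the reverse of $K$, then
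$\nu_{rK}(\lambda,\lambda')=\nu_K(\lambda^{-1},\lambda'^{-1})$.
\end{lemma}

\begin{proof}
Replacing $\tilde e_i$ by $\tilde e_i+z$, with $z\in\n^3$, adds $(\lambda_i^{-1}A^{\otimes3}-1)z$ to $N_i$. The
tensor $e_i\otimes e_{\bar\jmath}\otimes e_j$ is an eigenvector of $A^{\otimes3}$ with eigenvalue $\lambda_i$, so
its coefficient is unchanged.

Replacing each $e_k$ by $p_ke_k$, with $p_k\in\C^\times$, multiplies $N_i$ by $p_i$. It therefore divides the
coefficient in~\eqref{eq:nu} by $p_jp_{\bar\jmath}$. It also divides $w_j$ by $p_jp_{\bar\jmath}$, so the ratio is
unchanged. The eigenvalues are simple, so no other choices were made. Hence $\nu_K$ depends only on the isomorphism
class of $(\n,h,\omega)$.

For the reverse, \eqref{eq:normal} gives
\[
h^{-1}(\tilde e_{\bar\imath})=\lambda_i\bigl(\tilde e_{\bar\imath}-\lambda_{\bar\imath}\,h^{-1}N_{\bar\imath}\bigr).
\]
The map $\lambda_{\bar\imath}h^{-1}$ preserves the coefficient of $e_{\bar\imath}\otimes e_j\otimes e_{\bar\jmath}$.
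So $\nu_{rK}(\lambda_i,\lambda_j)$ is the coefficient of this tensor in $-N_{\bar\imath}$, divided by the
coefficient $-w_{\bar\jmath}$ of $e_{\bar\jmath}\otimes e_j$ in $-\omega$. This ratio is
$\nu_K(\lambda_{\bar\imath},\lambda_{\bar\jmath})$.
\end{proof}

Finally, set
\begin{equation}\label{eq:Theta}
\theta_K(\lambda_i)=\sum_{j\ne i}\frac{\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}\,\nu_K(\lambda_i,\lambda_j),
\qquad
\Theta_K(\lambda)=\frac{\theta_K(\lambda)+\theta_K(\lambda^{-1})}2 .
\end{equation}
The weights in the sum do not change when both roots are inverted. Lemma~\ref{lem:welldefined} thus gives
$\theta_{rK}(\lambda)=\theta_K(\lambda^{-1})$, and $\Theta_K$ is an invariant of the unoriented knot.

\subsection{Twisting along a separating arc}
Suppose now that $a=F\cap D$ separates $F$ into $F'$ and $F''$. Then $v=0$ and $V_n=V$, so every $K_n$ is admissible
and has the same Alexander polynomial as $K$.

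We have $\pi_1F=\pi_1F'*\pi_1F''$ and $H=H'\oplus H''$, where $H'=H_1(F';\C)$ and $H''=H_1(F'';\C)$. Moreover
$\omega=\omega'+\omega''$, where $\omega'\in H'\otimes H'$ and $\omega''\in H''\otimes H''$ are the classes of the
loops $\partial F'$ and $\partial F''$. Recall that $\Pi$ is the projection onto $H'$ along $H''$. Thus
\[
\omega'=(\Pi\otimes1)\,\omega .
\]
Put
\[
\xi=(A\otimes A)\omega'-\omega'\in\n^2/\n^3 .
\]
For $y\in\n$, let $\bar y$ denote its image in $H$. The bracket induces a map $\n^2/\n^3\times H\to\n^3$.

Because $F_n$ is identified with $F$, the triple associated with $K_n$ is $(\n,h_n,\omega)$, where
$h_n=(i_-^{(n)})^{-1}\,i_+^{(n)}$.

\begin{lemma}\label{lem:hn}
There is a sign $\varepsilon$ such that, for all $n\in\Z$ and $y\in\n$,
\[
h_n(y)=h(y)+\varepsilon n\,\bigl[\xi,\ (\Pi A-A\Pi)\bar y\bigr].
\]
\end{lemma}

\begin{proof}
Identify $\n(\pi_1R)$ with $\n$ by means of $i_-$. Then $i_-$ becomes the identity and $i_+$ becomes $h$.

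The based loop $x=\partial F'$ consists of an arc of $K$ and the arc $a$. The loops $i_+(x)$ and $i_-(x)$ share the
arc of $K$. Consequently $i_-(x)^{-1}i_+(x)$, suitably oriented, is conjugate to the loop $\gamma$. We may therefore
orient $\gamma$ so that
\[
\log\gamma\equiv h(\log x)-\log x\equiv\xi\pmod{\n^3}.
\]

The curve $\gamma$ separates $\partial R$ into $\Sigma'=i_+(F')\cup i_-(F')$ and
$\Sigma''=i_+(F'')\cup i_-(F'')$. Choose the twist $\tau$ to be supported in a collar of $\gamma$ inside $\Sigma''$.
It then fixes $\pi_1\Sigma'$ and acts on $\pi_1\Sigma''$ as conjugation by $\gamma^\varepsilon$, for some sign
$\varepsilon$. By~\eqref{eq:twist},
\[
i_\pm^{(n)}(s)=
\begin{cases}
i_\pm(s), & s\in\pi_1F',\\
\gamma^{\varepsilon n}\,i_\pm(s)\,\gamma^{-\varepsilon n}, & s\in\pi_1F''.
\end{cases}
\]
Since $\log\gamma\in\n^2$ and $\n^4=0$, conjugation by $\gamma^{\varepsilon n}$ acts on $\n$ by
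$y\mapsto y+\varepsilon n[\xi,\bar y]$. With $\Pi''=1-\Pi$, we obtain
\begin{align*}
i_-^{(n)}(y)&=y+\varepsilon n\,[\xi,\ \Pi''\bar y],\\
i_+^{(n)}(y)&=h(y)+\varepsilon n\,[\xi,\ A\Pi''\bar y].
\end{align*}
Indeed, these formulas hold on the logarithms of the elements of $\pi_1F'$ and $\pi_1F''$, which generate $\n$. Their
right-hand sides are Lie algebra homomorphisms, because the added terms are central and vanish on $\n^2$.

The inverse of the first map is $y\mapsto y-\varepsilon n[\xi,\Pi''\bar y]$. Composing it with the second map gives
\[
h_n(y)=h(y)+\varepsilon n\,\bigl[\xi,\ (A\Pi''-\Pi''A)\bar y\bigr].
\]
It remains to note that $A\Pi''-\Pi''A=\Pi A-A\Pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Write $\Pi e_j=\sum_i\Pi_{ij}e_i$, so that $\pi_{\lambda_i}=\Pi_{ii}$. By~\eqref{eq:omega},
\[
\omega'=\sum_{i,j}\Pi_{ij}\,w_j\;e_i\otimes e_{\bar\jmath},
\qquad
\xi=\sum_{i,j}\Bigl(\frac{\lambda_i}{\lambda_j}-1\Bigr)\Pi_{ij}\,w_j\;e_i\otimes e_{\bar\jmath}.
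\]
The tensor $\omega'$ is antisymmetric. Comparing its coefficients at $e_i\otimes e_{\bar\imath}$ and
$e_{\bar\imath}\otimes e_i$ gives
\begin{equation}\label{eq:sym}
\Pi_{\bar\imath\bar\imath}=\Pi_{ii}.
\end{equation}
Next, put
\[
b_i=(\Pi A-A\Pi)e_i=\sum_k(\lambda_i-\lambda_k)\,\Pi_{ki}\,e_k .
\]
Note that $b_i$ has no $e_i$ component.

By Lemma~\ref{lem:hn}, $h_n$ and $h$ agree modulo $\n^3$. We may therefore use the same lifts $\tilde e_i$
in~\eqref{eq:normal} for $K_n$ and for $K$. Passing from $K$ to $K_n$ then adds to $N_i$ the term
\[
\varepsilon n\,\lambda_i^{-1}[\xi,b_i]=\varepsilon n\,\lambda_i^{-1}\,(\xi\otimes b_i-b_i\otimes\xi).
\]
The tensor $b_i\otimes\xi$ contributes nothing to the coefficient of $e_i\otimes e_{\bar\jmath}\otimes e_j$. The
tensor $\xi\otimes b_i$ contributes
\[
\Bigl(\frac{\lambda_i}{\lambda_j}-1\Bigr)\Pi_{ij}\,w_j\cdot(\lambda_i-\lambda_j)\,\Pi_{ji}.
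\]
Hence, for $i\neq j$,
\[
\nu_{K_n}(\lambda_i,\lambda_j)-\nu_K(\lambda_i,\lambda_j)
=\varepsilon n\,\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}\,\Pi_{ij}\Pi_{ji}.
\]
Substitute this into~\eqref{eq:Theta} and use $\Pi^2=\Pi$. We get
\[
\theta_{K_n}(\lambda_i)-\theta_K(\lambda_i)
=\varepsilon n\sum_{j\ne i}\Pi_{ij}\Pi_{ji}
=\varepsilon n\,\bigl(\Pi_{ii}-\Pi_{ii}^2\bigr).
\]
By~\eqref{eq:sym}, the right-hand side is the same for $i$ and $\bar\imath$. The same formula therefore holds for
$\Theta$. \qed

\section{Applications}\label{sec:app}

\subsection{Knots with irreducible Conway polynomial}
The right-hand side of the twisting formula vanishes, for example, when $a$ lies on a sphere that decomposes $K$ as a
connected sum. Irreducibility rules this vanishing out.

\begin{proposition}\label{prop:nonzero}
In the setting of Theorem~\ref{thm:C}, suppose that $C_K$ is irreducible and that the arc $a$ is essential. Then
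$\pi_\lambda\notin\{0,1\}$ for every root $\lambda$. Consequently the functions $\Theta_{K_n}$, $n\in\Z$, are
pairwise distinct, and so are the unoriented knots $K_n$.
\end{proposition}

\begin{proof}
The maps $A$ and $\Pi$ are defined over $\Q$, and
\[
E_\lambda=\prod_{\lambda'\ne\lambda}\frac{A-\lambda'}{\lambda-\lambda'} ,
\]
where $\lambda'$ runs over the other roots of $\Delta_K$. Thus $\sigma(\pi_\lambda)=\pi_{\sigma\lambda}$ for every
$\sigma$ in the Galois group of $\Delta_K$. By~\eqref{eq:sym}, $\pi_{\lambda^{-1}}=\pi_\lambda$. So
Lemma~\ref{lem:roots}(a) shows that the $2g$ numbers $\pi_\lambda$ are all Galois conjugate.

If one of them were $0$ or $1$, they would all be equal, and their sum would be $0$ or $2g$. But
\[
\sum_\lambda\pi_\lambda=\tr\Pi=2\,g(F').
\]
Since $a$ is essential, neither $F'$ nor $F''$ is a disk, so $0<g(F')<g$. This proves the first assertion, and the
second follows from Theorem~\ref{thm:C}.
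\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The knot $K$ is admissible: by hypothesis if $g\ge3$, and by Lemma~\ref{lem:roots}(c) if $g\le2$. Suppose that a
non-nugatory generalized crossing change gives a knot $K_n$ that is isotopic to $K$ as an unoriented knot.
Lemma~\ref{lem:gabai} provides a genus $g$ Seifert surface $F$ that meets the crossing disk in one essential arc $a$.
Its Seifert matrix is nonsingular, because $\nabla_K$ has degree $2g$.

By Lemma~\ref{lem:roots}(b), at least one of Propositions~\ref{prop:irr} and~\ref{prop:covers} applies. Hence $a$
separates $F$. Proposition~\ref{prop:nonzero} now shows that $K_n$ is not isotopic to $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A factorization of $C_K$ would give one of $\Delta_K$, so $C_K$ is irreducible. Suppose that a non-nugatory
generalized crossing change preserves the genus and the Alexander polynomial. By Lemma~\ref{lem:gabai} and
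Proposition~\ref{prop:irr}, it is a twist along an essential separating arc of a minimal genus Seifert surface. By
Proposition~\ref{prop:nonzero}, it changes $\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $a_2^2-4a_4$ is not a square, then $a_4\neq0$ and $C_K$ is an irreducible quadratic. So Theorem~\ref{thm:A}
applies. If instead $a_4\ne0$ and $C_K$ is reducible, then $C_K=(1+ru)(1+su)$ with nonzero integers $r$ and $s$. The
determinant of $K$ is then $|C_K(-4)|=|1-4r|\,|1-4s|$, which is not prime.
\end{proof}

\subsection{Almost all Seifert matrices}
The set $\mathcal V_g$ consists of the integral points of an affine space $\mathbb A$ of dimension $d=g(2g+1)$. The
entries on and above the diagonal serve as coordinates. For $V\in\mathbb A(\C)$, let $C_V(u)$ be the polynomial
defined by~\eqref{eq:conway}. Its coefficients are polynomials in the coordinates, and its coefficient of $u^g$ is
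$\det V$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\det V\ne0$, that $C_V$ is irreducible, and that $\det(V-tV^T)$ is non-resonant. Then every knot with
Seifert matrix $V$ has genus $g$ and satisfies the hypotheses of Theorem~\ref{thm:A}. The number of matrices in
$\mathcal V_g$ with entries bounded by $B$ has order $B^d$. It thus suffices to show that only
$O_g(B^{d-1/2}\log B)$ of them violate one of these three conditions.

Nonsingularity and non-resonance define a Zariski open subset of $\mathbb A$. To see that it is nonempty, choose
distinct primes $p_1,\dots,p_g$, and consider the block sum of the rational matrices
\[
\begin{pmatrix}r_k&1\\0&1\end{pmatrix},\qquad r_k=-\bigl(p_k-2+p_k^{-1}\bigr)^{-1}.
\]
This matrix is nonsingular, and $C_V(u)=\prod_k(1+r_ku)$. The roots of $\det(V-tV^T)$ are the numbers $p_k^{\pm1}$,
and none of them is the product of two distinct roots. The complement of our open set therefore lies in a
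hypersurface, which contains $O_g(B^{d-1})$ integral points of height at most $B$.

By Seifert's realization theorem \cite{Sei} (see also \cite[Chapter~8]{BZ}), every integral polynomial of degree $g$
with constant term $1$ is $C_V$ for some $V\in\mathcal V_g$. In particular this holds for $1+2u^g$, which is
irreducible by Eisenstein's criterion applied to the reversed polynomial. So the generic polynomial $C_V(u)$ has an
irreducible specialization of full degree. By Gauss's lemma, it is irreducible over the function field
$\Q(\mathbb A)$. Cohen's quantitative form of Hilbert's irreducibility theorem \cite{Coh} now shows that $C_V$ is
reducible for only $O_g(B^{d-1/2}\log B)$ integral points of height at most $B$.
\end{proof}

\end{document}
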